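\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage[algo2e,algoruled,vlined,linesnumbered]{algorithm2e}
\SetKwInput{Input}{Input}
\SetKw{out}{output}
\SetKwProg{Proc}{Procedure}{:}{}
\SetKwFunction{Enum}{enumerate}
\SetKwFunction{Ext}{extend}

\newcommand*{\Gyp}{\mathcal{G}}
\newcommand*{\Hyp}{\mathcal{H}}
\newcommand*{\Kyp}{\mathcal{K}}
\newcommand*{\poly}{\textup{\textsf{poly}}}
\DeclareMathOperator{\Tr}{Tr}

\title{Transversal Rank and Enumeration Without Looking Ahead}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Hypergraphs}
\keywords{minimal hitting sets, transversal rank, conformality, enumeration}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
A hypergraph has \emph{transversal rank} at least $k$ if one of its minimal hitting sets has $k$ or more vertices. For $n$ vertices, $m$ edges, and maximum degree $\Delta$, Schirneck [arXiv 2026] showed how to test this in time $O(\Delta^{k-2}mn^{k-1})$. His ``look-ahead'' method also lists all minimal hitting sets with delay $O(\Delta^{k^*-1}mn^2)$, where $k^*$ is the transversal rank. He further proved that a test in time $\poly(m)\cdot n^{k+O(1)}$ is equivalent to corresponding speed-ups for conformality, hitting set enumeration, and hyperclique enumeration.

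We give short, self-contained proofs of all three theorems. The test becomes a plain recursion on submatrices of the incidence matrix. The enumeration needs no look ahead at all if one branches on a solution that is already known, and its delay drops by a factor of $n$. The equivalence rests on a single symmetric lemma.
\end{abstract}

\section{Introduction}

Finding some inclusion-wise minimal hitting set of a hypergraph is easy, but finding a largest one is \textsf{NP}-hard. The size of a largest one is called the \emph{transversal rank}. We write $n$ and $m$ for the numbers of vertices and edges, $\Delta$ for the maximum degree, and $r$ for the \emph{rank}, the size of a largest edge.

A characterization by Berge and Duchet~\cite{BD75} decides in time $O(m^{k+1}n)$ whether the transversal rank is at least $k$. Schirneck~\cite[Theorem~2]{Sch26} lowered the dependency on $m$, obtaining time $O(\Delta^{k-2}mn^{k-1})$. His proof builds on the extension criterion of Boros, Gurvich, and Hammer~\cite{BGH98}. It adds a \emph{look ahead} that detects whether a given set grows into a minimal hitting set with at least two more vertices. We obtain the bound from a direct recursion. Since $r\le n$, our statement contains his.

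\begin{restatable}{theorem}{rankthm}
\label{thm:rank}
For $k\ge 2$, one can find a minimal hitting set with at least $k$ vertices, or report that none exists, in time $O((r\Delta)^{k-2}\,mn)$. For $k<2$, time $O(mn)$ suffices.
\end{restatable}

The transversal rank $k^*$ also governs the \emph{delay} with which all minimal hitting sets can be listed. This is the maximum time before the first output, between two outputs, or after the last one. Bl\"asius, Friedrich, Lischeid, Meeks, and Schirneck~\cite{BFLMS22} achieved delay $O(m^{k^*+1}n^2)$, which Ara\'ujo, Bougeret, Campos, and Sau~\cite{ABCS23} refined to $O(\Delta^{k^*}mn^2)$. The look ahead improves this to $O(\Delta^{k^*-1}mn^2)$~\cite[Theorem~3]{Sch26}. We show that a simpler algorithm does better.

\begin{restatable}{theorem}{delaythm}
\label{thm:delay}
Without knowledge of the transversal rank $k^*$, all minimal hitting sets can be listed with delay $O(\Delta^{k^*-1}\,mn)$ in space $O(mn)$.
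\end{restatable}

Finally, Schirneck~\cite[Theorem~4]{Sch26} related the existence of a test whose exponent of $m$ is independent of $k$ to three other problems. Here and below, $i$ counts the solutions output so far.

\begin{restatable}{theorem}{equivthm}
\label{thm:equiv}
Either all or none of the following algorithms exist.
\begin{enumerate}
\item A test for transversal rank at least $k$ in time $\poly(m)\cdot n^{k+O(1)}$.
\item A test for $k$-conformality in time $\poly(m)\cdot n^{k+O(1)}$.
\item An enumeration of the minimal hitting sets of hypergraphs of rank $r$ with delay $\poly(i)\cdot n^{r+O(1)}$.
\item An enumeration of the maximal hypercliques (equivalently, maximal independent sets) of $r$-uniform hypergraphs with delay $\poly(i)\cdot n^{r+O(1)}$.
\end{enumerate}
It does not matter whether the two tests are required to return a witness.
\end{restatable}

Mary~\cite{Mary26} has since ruled out the first algorithm under the Exponential Time Hypothesis. The equivalence itself is unconditional. Our proofs of the three theorems use no outside results.

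\medskip\noindent
\textbf{Outline.}
\autoref{sec:overview} explains what is simplified and where the ideas come from, and \autoref{sec:prelims} collects the definitions. The two algorithms are in \autoref{sec:recursion} and the equivalence is in \autoref{sec:equiv}.

\section{Overview and Discussion}
\label{sec:overview}

\subsection{Branching on a Known Solution}

Extending a set $X$ to a minimal hitting set takes time $O(\Delta^{|X|}mn)$. The search of Bl\"asius et al.\ adds a vertex to $X$ and only then asks whether the result is extendable, so it may ask about sets with $k^*$ vertices. Schirneck prevents this by treating extensions with zero, one, and several new vertices separately in every node of the search.

We instead take one solution $T$ and split the others according to the first vertex of $T$ they omit. This is the partition scheme of Murty~\cite{Murty68} and Lawler~\cite{Lawler72}. The observation that makes it useful here is that it only ever asks about \emph{proper subsets of a minimal hitting set}. These have at most $k^*-1$ vertices, so the ordinary extension routine is already fast enough. Uno's alternating output~\cite{Uno03} saves the further factor of $n$.

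Both the extension routine and \autoref{thm:rank} come from \autoref{lem:pivot}, a one-vertex, recursive form of the criterion of Boros et al.~\cite{BGH98}. When unrolled, our recursion for \autoref{thm:rank} inspects the same kind of vertex--edge combinations as Schirneck's algorithm. The gain is in the proof: his analysis of higher-order extensions is needed only for the empty set, where it is immediate.

\subsection{One Lemma for Both Directions}

The proof of the equivalence in~\cite{Sch26} uses a lemma on $k$-sections in one direction. In the other, it uses a three-part criterion of Eiter and Gottlob~\cite{EG95}, derived from the duality theory of transversal hypergraphs. We keep the reductions, up to complementation, and replace these tools with \autoref{lem:swap}. Its argument is standard in dualization~\cite{BI95} and appears as one step of~\cite[Section~5.2]{Sch26}. Mary~\cite[Section~5]{Mary26} uses a special case to reduce the transversal rank to hitting set enumeration. Stated symmetrically, the lemma proves both directions, including the one for hypercliques.

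\section{Preliminaries}
\label{sec:prelims}

\textbf{Hypergraphs.}
All hypergraphs have the vertex set $V$ and are stored as incidence matrices with one row per edge. Inputs have no repeated edges. Repetitions in intermediate hypergraphs count towards the degrees and are removed before a black-box algorithm is called. With a trie, we can look up whether a set is an edge in time $O(n)$. We put $\overline{\Hyp}=\{V\setminus E\mid E\in\Hyp\}$. In $\poly(\cdot)\cdot n^{k+O(1)}$, neither the polynomial nor the constant depends on $k$.

\medskip\noindent
\textbf{Hitting sets.}
A set $T$ \emph{hits} $\Hyp$ if it meets every edge. A hitting set is minimal if and only if each $t\in T$ has a \emph{private edge} $E$, one with $E\cap T=\{t\}$. In that case $|T|\le m$. We write $\Tr(\Hyp)$ for the family of minimal hitting sets, and $\Tr(\Hyp)[X,Y]$ for those that contain $X$ and avoid $Y$. Let $\Hyp-Y=\{E\setminus Y\mid E\in\Hyp\}$. A set avoiding $Y$ hits $\Hyp$ exactly if it hits $\Hyp-Y$, so
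\begin{equation}
\label{eq:delete}
\Tr(\Hyp-Y)=\Tr(\Hyp)[\emptyset,Y].
\end{equation}
If $\emptyset\in\Hyp$, there is no hitting set. Otherwise, the \emph{greedy algorithm} finds a minimal one. It starts from $V$ and drops each vertex in turn unless this leaves an edge unhit. With one counter per edge, this takes time $O(mn)$.

\medskip\noindent
\textbf{Hypercliques and conformality.}
A set is \emph{edge-free} if it contains no edge. The maximal edge-free sets are the complements of the minimal hitting sets. In an $r$-uniform hypergraph, a set of at least $r$ vertices is a \emph{hyperclique} if all of its $r$-subsets are edges, and \emph{independent} if none is. (The size requirement follows~\cite{Sch26}.) Exchanging edges and non-edges takes time $n^{r+O(1)}$ and exchanges the two notions, so we only discuss independent sets. A hypergraph is \emph{$k$-conformal} if a set lies in an edge whenever each of its subsets of size at most $k$ does.

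\section{A Recursion for the Transversal Rank}
\label{sec:recursion}

We may assume that the input has at least one edge and no empty edge. If $\Delta=1$, the minimal hitting sets are the ways to pick one vertex from each edge, and \Cref{thm:rank,thm:delay} are trivial. We thus assume $\Delta\ge2$ in this section.

\subsection{Pivoting}

For a vertex $x$ of an edge $E\in\Hyp$, define
\[
\Hyp_{x,E}=\{F\setminus E\mid F\in\Hyp,\ x\notin F\}.
\]
This deletes the rows of the edges containing $x$ and the columns of the vertices in $E$. In particular, it increases none of $m$, $r$, and $\Delta$.

\begin{lemma}
\label{lem:pivot}
Let $x\notin T$. Then $T\cup\{x\}\in\Tr(\Hyp)$ if and only if $T\in\Tr(\Hyp_{x,E})$ for some edge $E\ni x$.
\end{lemma}

\begin{proof}
Let $\Hyp'$ consist of the edges that miss $x$. The set $T\cup\{x\}$ hits $\Hyp$ and has private edges for all vertices of $T$ exactly if $T\in\Tr(\Hyp')$. It has a private edge for $x$ exactly if $T$ avoids some edge $E\ni x$. By \eqref{eq:delete}, these two conditions together say that $T\in\Tr(\Hyp'-E)=\Tr(\Hyp_{x,E})$.
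\end{proof}

No member of $\Tr(\Hyp_{x,E})$ contains $x$, so adding $x$ always increases its size by one. As a first consequence, we recover the extension routine of~\cite{ABCS23,BFLMS22}.

\begin{corollary}
\label{cor:extend}
A procedure \Ext{$X,Y$} can return a member of $\Tr(\Hyp)[X,Y]$, or report that there is none, in time $O(\Delta^{|X|}mn)$ and space $O(mn)$.
\end{corollary}

\begin{proof}
Replace $\Hyp$ by $\Hyp-Y$. If $X=\emptyset$, run the greedy algorithm. Otherwise, fix $x\in X$ and, for each edge $E\ni x$, recursively extend $X\setminus\{x\}$ in $\Hyp_{x,E}$. On success, add $x$. This is correct by \eqref{eq:delete} and \autoref{lem:pivot}. There are at most $2\Delta^{|X|}$ calls, each costing $O(mn)$. They can share one matrix by marking each deleted row and column with the depth at which it was deleted.
\end{proof}

\subsection{Delay Bound}

\begin{algorithm2e}[h]
\Input{Sets $X,Y\subseteq V$ and a solution $T\in\Tr(\Hyp)[X,Y]$.}
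\Proc{\Enum{$X,Y,T$}}{
  \lIf{$|Y|$ is even}{\out $T$}
  let $t_1,\dots,t_\ell$ be the vertices of $T\setminus X$\;
  \For{$j=1,\dots,\ell$}{
    $X_j\gets X\cup\{t_1,\dots,t_{j-1}\}$ and $Y_j\gets Y\cup\{t_j\}$\;
    \lIf{\Ext{$X_j,Y_j$} returns a set $T_j$}{\Enum{$X_j,Y_j,T_j$}}
  }
  \lIf{$|Y|$ is odd}{\out $T$}
}
\caption{Listing $\Tr(\Hyp)[X,Y]$. Initially, $X=Y=\emptyset$ and $T$ is found greedily.}
\label{alg:enum}
\end{algorithm2e}

\delaythm*

\begin{proof}
We use Algorithm~\ref{alg:enum}. A solution in $\Tr(\Hyp)[X,Y]$ other than $T$ is minimal, so it does not contain $T$ and omits a first vertex $t_j$. The families $\Tr(\Hyp)[X_j,Y_j]$ therefore partition $\Tr(\Hyp)[X,Y]\setminus\{T\}$. By induction on the number of solutions, each is output exactly once.

The $X_j$ are proper subsets of $T$ of distinct sizes. Not counting recursive calls, an entire loop thus takes time
\[
\sum_{s=0}^{k^*-1}O(\Delta^{s}mn)=O(\Delta^{k^*-1}mn).
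\]
Call the start or the end of a call to \Enum an \emph{event}. Only part of one loop runs between consecutive events. The depth of a call is $|Y|$, so the events without an output are the starts at odd depth and the ends at even depth. Unless the algorithm terminates, either kind is followed by a start at even depth or an end at odd depth, and hence by an output. The delay is therefore at most the time for two loops.

At most $n+1$ calls are active at once. They share the set $Y$, and each stores its sets $X\subseteq T$, which have size at most $m$. Together with \autoref{cor:extend}, this gives space $O(mn)$.
\end{proof}

\subsection{Computing the Transversal Rank}

\rankthm*

\begin{proof}
For $k<2$, run the greedy algorithm. For $k\ge2$, we recurse on $k$ and answer ``no'' whenever the current hypergraph $\Hyp$ has no edges.

If $k=2$, let $S$ be the intersection of all edges. The one-element hitting sets are the $\{s\}$ with $s\in S$. So a minimal hitting set has at least two vertices exactly if it avoids $S$. By \eqref{eq:delete}, the greedy algorithm on $\Hyp-S$ finds such a set if there is one.

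If $k>2$, fix any edge $F$. Every hitting set contains some $x\in F$. By \autoref{lem:pivot}, it suffices to solve the problem with parameter $k-1$ in $\Hyp_{x,E}$ for all $x\in F$ and all edges $E\ni x$, and to add $x$ on success. The recursion has depth at most $k-2$ and at most $r\Delta$ branches per call. It thus makes at most $2(r\Delta)^{k-2}$ calls, each costing $O(mn)$.
\end{proof}

\section{Conformality and Hypercliques}
\label{sec:equiv}

\equivthm*

A set lies in an edge of $\overline{\Gyp}$ exactly if it does not hit $\Gyp$. So $\overline{\Gyp}$ is $k$-conformal if and only if every hitting set of $\Gyp$ contains one of size at most $k$, that is, if and only if no minimal hitting set has $k+1$ or more vertices. This is the correspondence of Berge and Duchet~\cite{BD75}, and it proves (1)~$\Leftrightarrow$~(2). A large minimal hitting set is a witness for both problems.

Such a witness can be found with $n$ further tests. Delete the vertices from all edges one at a time, and undo any deletion that turns the answer into ``no''. By \eqref{eq:delete}, the remaining vertices contain a witness $T$. They equal $T$, because any vertex outside of $T$ would have been deleted.

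It remains to show (3)~$\Rightarrow$~(4)~$\Rightarrow$~(1)~$\Rightarrow$~(3).

\begin{lemma}
\label{lem:swap}
Suppose that every edge of $\Gyp$ meets every edge of $\Hyp$, and let $S\in\Tr(\Gyp)\setminus\Hyp$. Then $\Hyp$ has a minimal hitting set avoiding $S$, and no such set is an edge of $\Gyp$. By symmetry, $\Tr(\Gyp)\subseteq\Hyp$ holds if and only if $\Tr(\Hyp)\subseteq\Gyp$.
\end{lemma}

\begin{proof}
The edges of $\Hyp$ hit $\Gyp$, so none is a proper subset of $S$, and by assumption none equals $S$. Hence $V\setminus S$ hits $\Hyp$. A set avoiding $S$ is not an edge of $\Gyp$ since $S$ hits $\Gyp$.
\end{proof}

\subsection{From Enumeration to Decision}

\textbf{(3) $\Rightarrow$ (4).}
Let $\Kyp$ be $r$-uniform. The complements of its minimal hitting sets may include many sets with fewer than $r$ vertices, which we must avoid generating. Let $\Hyp$ therefore consist of all sets of size at most $r$ that lie in no independent $r$-set of $\Kyp$. Going through the sets by decreasing size computes $\Hyp$ in time $n^{r+O(1)}$.

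A set with at least $r$ vertices is edge-free in $\Hyp$ exactly if it is independent in $\Kyp$. A smaller edge-free set of $\Hyp$ lies in an independent $r$-set and is not maximal. So the maximal independent sets of $\Kyp$ are the complements of the members of $\Tr(\Hyp)$, which (3) lists.

\medskip\noindent
\textbf{(4) $\Rightarrow$ (1).}
Let $\Gyp$ have $m$ edges. We may assume $2\le k\le n$ and put $r=k-1$. Compute the hypergraph $\Kyp$ of all $r$-sets that hit $\Gyp$. We claim that $\Gyp$ has a minimal hitting set with more than $r$ vertices if and only if $\Kyp$ has a maximal independent set $C$ with $V\setminus C\notin\Gyp$.

Given $S\in\Tr(\Gyp)$ with $|S|>r$, \autoref{lem:swap} yields some $T\in\Tr(\Kyp)\setminus\Gyp$ avoiding $S$, and we take $C=V\setminus T\supseteq S$. Given $C$, the lemma applied to $V\setminus C\in\Tr(\Kyp)\setminus\Gyp$ yields some $S\in\Tr(\Gyp)$ inside $C$. Here $|S|>r$, as otherwise an $r$-set between $S$ and $C$ would be an edge of $\Kyp$.

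At most $m$ sets $C$ satisfy $V\setminus C\in\Gyp$. It is thus enough to run (4) on $\Kyp$ for up to $m+1$ outputs. The total time is $\poly(m)\cdot n^{k+O(1)}$.

\subsection{From Decision to Enumeration}

\textbf{(1) $\Rightarrow$ (3).}
Let $\Hyp$ have rank $r$ and let $\Gyp\subseteq\Tr(\Hyp)$ hold the $i$ solutions found so far. We look for a set $S\in\Tr(\Gyp)\setminus\Hyp$. First, we try all sets with at most $r$ vertices. Then we use (1) to search for a member of $\Tr(\Gyp)$ with at least $r+1$ vertices, which cannot be an edge of $\Hyp$.

If no $S$ exists, \autoref{lem:swap} shows that $\Tr(\Hyp)\subseteq\Gyp$ and we stop. Otherwise, the same lemma shows that the greedy algorithm on $\Hyp-S$ returns a new solution. Since $|\Hyp|\le n^{r+O(1)}$, all of this takes time $\poly(i)\cdot n^{r+O(1)}$. This completes the proof of \autoref{thm:equiv}.\qed

\begin{thebibliography}{99}

\bibitem{ABCS23}
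J.~Ara\'ujo, M.~Bougeret, V.~A. Campos, and I.~Sau.
Parameterized complexity of computing maximum minimal blocking and hitting sets.
\emph{Algorithmica}, 85:444--491, 2023.

\bibitem{BD75}
C.~Berge and P.~Duchet.
A generalization of Gilmore's theorem.
In \emph{Recent Advances in Graph Theory}, pages 49--55. Academia, Prague, 1975.

\bibitem{BI95}
J.~C. Bioch and T.~Ibaraki.
Complexity of identification and dualization of positive Boolean functions.
\emph{Information and Computation}, 123:50--63, 1995.

\bibitem{BFLMS22}
T.~Bl\"asius, T.~Friedrich, J.~Lischeid, K.~Meeks, and M.~Schirneck.
Efficiently enumerating hitting sets of hypergraphs arising in data profiling.
\emph{Journal of Computer and System Sciences}, 124:192--213, 2022.

\bibitem{BGH98}
E.~Boros, V.~Gurvich, and P.~L. Hammer.
Dual subimplicants of positive Boolean functions.
\emph{Optimization Methods and Software}, 10:147--156, 1998.

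\bibitem{EG95}
T.~Eiter and G.~Gottlob.
Identifying the minimal transversals of a hypergraph and related problems.
\emph{SIAM Journal on Computing}, 24:1278--1304, 1995.

\bibitem{Lawler72}
E.~L. Lawler.
A procedure for computing the $K$ best solutions to discrete optimization problems and its application to the shortest path problem.
\emph{Management Science}, 18:401--405, 1972.

\bibitem{Mary26}
A.~Mary.
Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem.
arXiv:2610.28012, 2026.

\bibitem{Murty68}
K.~G. Murty.
An algorithm for ranking all the assignments in order of increasing cost.
\emph{Operations Research}, 16:682--687, 1968.

\bibitem{Sch26}
M.~Schirneck.
Transversal rank, conformality and enumeration.
arXiv:2603.06402, 2026.

\bibitem{Uno03}
T.~Uno.
Two general methods to reduce delay and change of enumeration algorithms.
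Technical report, National Institute of Informatics, Tokyo, 2003.

\end{thebibliography}

\end{document}
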